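\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[margin=1.08in]{geometry}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\LP}{LP}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\iu}{\mathrm i}

\title[The half-rate LP bound from self-dual polynomials]
{The half-rate linear programming bound for binary codes
from self-dual polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In his work on Delsarte's linear program for binary codes, Salmon proved that
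its asymptotic rate satisfies
\[
 R_D\!\left(\frac12-\frac1\pi\right)=\frac12.
\]
His upper bound passes through Hecke algebras, Schur--Weyl duality, quantum
channels, and a Clifford algebra computation. We give a short proof of the
theorem using polynomials in one variable.

For the upper bound we write down the dual certificate. Up to a linear factor
and a rescaling, it is a large power of an explicit polynomial fixed by the
MacWilliams transform, and one saddle-point estimate gives all of its sign
conditions. The lower bound follows Salmon's maximum-principle argument, with
the solution of his Dirichlet problem supplied by the continuous version of
the same polynomial. The estimates for both bounds come from one $2\times2$
matrix.
\end{abstract}

\maketitle
\begingroup
\small
\tableofcontents
\endgroup

\section{Introduction}

Write $K_j^{(n)}(i)$ for the coefficient of $z^j$ in $(1+z)^{n-i}(1-z)^i$.
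For $1\leq d\leq n$, Delsarte \cite{Del73} bounds the size of a binary code
of length $n$ and minimum distance $d$ by
\begin{equation}
 \LP_n(d)=
 \max\left\{\sum_{i=0}^n A_i:
 \begin{array}{l}
 A_0=1,\quad A_1=\dots=A_{d-1}=0,\quad A_i\geq0,\\[2pt]
 \sum_{i}A_iK_j^{(n)}(i)\geq0\quad(0\leq j\leq n)
 \end{array}\right\}.
 \label{eq:primal}
\end{equation}
The rate of this bound, for $0<\delta<1$, and the corresponding inverse
function are
\[
 R_D(\delta)=\limsup_{n\to\infty}\frac1n\log_2\LP_n(\lceil\delta n\rceil),
 \qquad
 \delta_D(R)=\sup\{\delta\in(0,\tfrac12]:R_D(\delta)\geq R\}.
\]
The purpose of this paper is to give an elementary proof of the following
theorem of Salmon \cite[Theorem~1.1]{Sal26a}.

\begin{theorem}[half-rate linear programming bound]
\label{thm:main}
Let $\delta_\pi=\frac12-\frac1\pi$. Then
\[
 \boxed{R_D(\delta_\pi)=\frac12,}
\]
and $R_D(\delta)<\frac12$ whenever $\delta>\delta_\pi$. In particular,
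$\delta_D(\frac12)=\delta_\pi$.
\end{theorem}

The companion result \cite[Theorem~1.2]{Sal26a} follows with little extra
work. Let $A^{\mathrm K}_\pm(n)$ be the least $r$ for which some nonzero
radial function on $\{0,1\}^n$ is a $(\pm1)$-eigenfunction of the unitary
Fourier transform, vanishes at the origin, and is nonnegative at all weights
$\geq r$.

\begin{theorem}[Krawtchouk sign uncertainty]
\label{thm:sign}
For both signs, $A^{\mathrm K}_\pm(n)/n\to\delta_\pi$ as $n\to\infty$.
\end{theorem}

These theorems are binary versions of a conjecture of Afkhami-Jeddi, Cohn,
Hartman, de Laat, and Tajdini on sphere packing \cite{ACHLT20}, which was
settled in \cite[Chapter~1]{OpenAI26}. The earlier estimates of
$R_D(\delta_\pi)$, with the numerical values reported in \cite{Sal26a}, were
as follows.
\begin{center}
\small
\begin{tabular}{@{}ll@{}}
\toprule
source & bound on $R_D(\delta_\pi)$\\
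\midrule
Samorodnitsky \cite{Sam01} & $\geq0.41465\ldots$\\
McEliece--Rodemich--Rumsey--Welch \cite{MRRW77} & $\leq0.50177\ldots$\\
OpenAI \cite[Chapter~2]{OpenAI26} & $\leq0.50055\ldots$\\
Gay--Jeronimo--Liu \cite{GJL26} & $\leq0.50034\ldots$\\
\bottomrule
\end{tabular}
\end{center}

Most of \cite{Sal26a} is devoted to the upper bound. It extends the
moving-subspace bound of \cite{OpenAI26,GJL26} to Hecke algebras with
multiplicities. Using Schur--Weyl duality, the Keyl--Werner theorem, and
Perron--Frobenius theory, it then turns the classical--quantum channels of
Alrabiah and Guruswami \cite{AG26} into dual certificates. Finally, it
constructs $N$-qubit channels and evaluates them in a Clifford algebra.
Salmon's later paper \cite{Sal26b} determines $R_D(\delta)$ for all $\delta$.
It keeps the $N$-qubit channels for the upper bound and solves an obstacle
problem for the lower bound. We treat only the half-rate theorem, and use
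none of these tools. Our prerequisites are linear programming duality,
Cauchy's and Jensen's formulas, and the maximum principle.

Here is an outline. The MacWilliams transform exchanges $2z$ and $1-z^2$, so
it swaps the two indices of
\begin{equation}
 q_{\alpha,\beta}(z)=(1-z^2)^2\cos^2\alpha+4z^2\cos^2\beta.
 \label{eq:q}
\end{equation}
It therefore fixes the polynomial
\begin{equation}
 Q(z)=\bigl(1+(\sqrt2-1)z\bigr)\prod_{j,k=1}^m q_{\theta_j,\theta_k}(z),
 \qquad \theta_j=\frac{(2j-1)\pi}{4m}.
 \label{eq:Q}
\end{equation}
For $\rho<1$ close to one, $m$ large, and then $M$ large, the dual
certificate is
\begin{equation}
 F(z)=(1-\rho z)\,Q(\rho^2z)^M.
 \label{eq:F}
\end{equation}
Replacing the product over the grid by an integral of
$\log|q_{\alpha,\beta}|$ gives the harmonic majorant needed for the lower
bound. On both sides, the constant arises as
$\delta_\pi=\frac1\pi\int_0^{\pi/2}(1-\cos\alpha)\,d\alpha$.

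Several ingredients come from earlier work. The strategy of the lower bound,
a maximum principle on half-disks followed by Cauchy's estimate, is Salmon's
\cite[Section~3]{Sal26a}, and is modeled on \cite[Chapter~1]{OpenAI26}. Our
formula for the majorant replaces his conformal map, Poisson integral, and
analysis at the corners. The angles $\theta_j$ are Chebyshev nodes, which
also parametrize his channels. The double product in \eqref{eq:Q} has the
form of the dimer partition function of Kasteleyn \cite{Kas61} and Temperley
and Fisher \cite{TF61}, with edge weights $2z$ and $1-z^2$, although we need
no facts about dimers. Positivity of the coefficients of large powers is a
theorem of De Angelis \cite{DeA03}, used by Bergweiler and Eremenko
\cite{BE15} to realize potentials by polynomials with positive coefficients.
Ratios of such coefficients were studied by Odlyzko and Richmond \cite{OR85}.
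We prove the case we need by Hayman's saddle-point method \cite{Hay56}; signs
are also read off at a saddle point in the Euclidean construction of
\cite[Chapter~1]{OpenAI26}. What is new here, to our knowledge, is the
certificate \eqref{eq:Q}--\eqref{eq:F} and the derivation of both bounds from
\eqref{eq:q}.

\section*{Use of generative artificial intelligence}

The argument and the text were produced by an AI model. No step relies on
machine computation.

\section{A generating-polynomial form of the Delsarte program}
\label{sec:certificates}

All polynomials have real coefficients. Put $\omega(z)=(1-z)/(1+z)$. The
\emph{MacWilliams transform} of a polynomial $F$ of degree at most $n$ is
\[
 \cK_nF(z)=2^{-n/2}(1+z)^nF(\omega(z)).
\]
It exchanges $z^j$ and $2^{-n/2}(1+z)^{n-j}(1-z)^j$, so it is an involution.
It also satisfies
\begin{equation}
 \cK_{n+n'}(FG)=\cK_nF\cdot\cK_{n'}G,
 \qquad
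 \cK_nF(0)=2^{-n/2}F(1).
 \label{eq:K-rules}
\end{equation}
If a radial function $f$ is encoded by $\sum_i\binom nif(i)z^i$, then $\cK_n$
is the unitary Fourier transform on $\{0,1\}^n$.

Let $\cC_n$ be the cone of nonnegative combinations of the polynomials
$(1+z)^{n-j}(1-z)^j$, $0\leq j\leq n$. Equivalently, $F\in\cC_n$ when
$\cK_nF$ has nonnegative coefficients. Directly from the definition,
\begin{equation}
 \cC_n\cdot\cC_{n'}\subseteq\cC_{n+n'},
 \qquad
 1+rz\in\cC_1\quad(-1\leq r\leq1).
 \label{eq:cone-rules}
\end{equation}
Taking $r=0$ shows that $\cC_n\subseteq\cC_{n+1}$.

\begin{definition}[certificate]
An \emph{$(n,d)$-certificate} is a polynomial $F\in\cC_n$ with $F(1)>0$ whose
coefficient of $z^k$ is nonpositive for every $k\geq d$. Its \emph{value} is
$2^nF(0)/F(1)$.
\end{definition}

\begin{lemma}
\label{lem:duality}
The least value of an $(n,d)$-certificate is $\LP_n(d)$.
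\end{lemma}

\begin{proof}
The dual of \eqref{eq:primal} minimizes $f(0)$ over the functions
$f=\sum_jb_jK_j^{(n)}$ with $b_0=1$, $b_j\geq0$, and $f(i)\leq0$ for
$d\leq i\leq n$. The symmetry
$\binom niK_j^{(n)}(i)=\binom njK_i^{(n)}(j)$ gives
\[
 F(z):=\sum_i\binom nif(i)z^i=\sum_jb_j\binom nj(1+z)^{n-j}(1-z)^j.
\]
Thus dual feasible functions correspond to certificates with $F(1)=2^n$, and
$F(0)=f(0)$.
\end{proof}

The next lemma records the standard effects of shortening and puncturing;
compare \cite{BB77}.

\begin{lemma}
\label{lem:continuity}
For $0<\delta<\delta'<1$,
\[
 R_D(\delta)\leq R_D(\delta')+1-\frac\delta{\delta'},
 \qquad
 R_D(\delta')\leq\frac{1-\delta'}{1-\delta}\,R_D(\delta).
\]
In particular, $R_D$ is continuous.
\end{lemma}

\begin{proof}
Let $F$ be an $(n,d)$-certificate. Then $F$ is also an $(n+1,d)$-certificate,
of twice the value, and $(1+z)F$ is an $(n+1,d+1)$-certificate of the same
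value. Iterate these operations, starting from the lengths
$n_1=\lfloor\delta n/\delta'\rfloor$ and
$n_2=\lceil(1-\delta')n/(1-\delta)\rceil$, respectively. Since
$\delta'n_1\leq\delta n$ and $\delta n_2+n-n_2\leq\delta'n$, we obtain
\[
 \LP_n(\lceil\delta n\rceil)\leq2^{n-n_1}\LP_{n_1}(\lceil\delta'n_1\rceil),
 \qquad
 \LP_n(\lceil\delta'n\rceil)\leq\LP_{n_2}(\lceil\delta n_2\rceil).
\]
Take rates, using $R_D\geq0$.
\end{proof}

\section{The half-disk potential and the lower bound}
\label{sec:lower}

\subsection{A two-by-two matrix}

For $0<c<1$, put $s=\sqrt{1-c^2}$ and
\[
 T_c(z)=
 \begin{pmatrix}1&0\\0&z\end{pmatrix}
 \begin{pmatrix}c&s\\s&-c\end{pmatrix}
 \begin{pmatrix}1&0\\0&z\end{pmatrix}.
\]
Its eigenvalues $\lambda,\lambda'$, ordered so that
$|\lambda|\geq|\lambda'|$, satisfy
\begin{equation}
 \lambda+\lambda'=c(1-z^2),\qquad\lambda\lambda'=-z^2.
 \label{eq:eigenvalues}
\end{equation}
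Write $\Lambda_c(z)=|\lambda|$ for the spectral radius, a continuous function
of $(c,z)$. When $c=\cos\alpha$, Equation~\eqref{eq:eigenvalues} factors the
quartic \eqref{eq:q}:
\begin{equation}
 q_{\alpha,\beta}(z)
 =(\lambda+\lambda')^2-4\lambda\lambda'\cos^2\beta
 =(\lambda-e^{2\iu\beta}\lambda')(\lambda-e^{-2\iu\beta}\lambda').
 \label{eq:factorization}
\end{equation}
Moreover, $\cK_2$ exchanges $2z$ and $1-z^2$, so \eqref{eq:K-rules} gives
\begin{equation}
 \cK_4\,q_{\alpha,\beta}=q_{\beta,\alpha}.
 \label{eq:swap}
\end{equation}
By the \emph{half-disks} we mean the two open sets
$\{|z|<1,\ \pm\operatorname{Re}z>0\}$.

\begin{lemma}
\label{lem:matrix}
For $0<c<1$, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item $\Lambda_c(z)\leq\Lambda_c(|z|)$ for all $z\in\mathbb C$.
 \item $c/3\leq\Lambda_c(z)\leq1$ for $|z|\leq1$, and $\Lambda_c(z)=1$ for
 $|z|=1$.
 \item $\log\Lambda_c$ is harmonic in each half-disk.
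 \item $cy\leq y+\log\Lambda_c(e^{-y})\leq c\sinh y$ for $y\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $T_c(re^{\iu\theta})=DT_c(r)D$ with $D=\diag(1,e^{\iu\theta})$
unitary, and $T_c(r)$ is real symmetric. In the operator norm,
$\Lambda_c(re^{\iu\theta})\leq\|T_c(re^{\iu\theta})\|=\|T_c(r)\|=\Lambda_c(r)$.

(ii) The middle factor of $T_c(z)$ is orthogonal, so $T_c(z)$ is a
contraction for $|z|\leq1$ and is unitary for $|z|=1$. By
\eqref{eq:eigenvalues},
$\Lambda_c(z)\geq\max\{|z|,\,c|1-z^2|/2\}\geq c/3$.

(iii) Suppose that $|\lambda|=|\lambda'|$ at a point $z$ of a half-disk.
Then $\zeta=\lambda/z$ has modulus one and $\lambda'/z=-\bar\zeta$, so
$c(z^{-1}-z)=\zeta-\bar\zeta$ is purely imaginary. But
$\operatorname{Re}(z^{-1}-z)=(|z|^{-2}-1)\operatorname{Re}z\neq0$. Hence
$|\lambda|>|\lambda'|$ throughout the half-disk, and $\lambda$ is holomorphic
and nonzero there.

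(iv) Define $\xi\geq0$ by $\sinh\xi=c\sinh y$. By \eqref{eq:eigenvalues}, the
eigenvalues at $z=e^{-y}$ are $e^{-y+\xi}$ and $-e^{-y-\xi}$. Convexity gives
$\sinh(cy)\leq c\sinh y$, so $cy\leq\xi\leq\sinh\xi=c\sinh y$.
\end{proof}

\subsection{The lower bound}

For $|z|\leq1$, define
\begin{equation}
 u(z)=\frac1\pi\int_0^{\pi/2}\log\Lambda_{\cos\alpha}(z)\,d\alpha.
 \label{eq:u}
\end{equation}

\begin{lemma}[half-disk potential]
\label{lem:potential}
The function $u$ is continuous on the closed unit disk, harmonic in each
half-disk, and zero on the unit circle. It satisfies
\begin{align}
 u(\iu x)&=\frac12\log\frac{1+x^2}2&&(-1\leq x\leq1),
 \label{eq:diameter}\\
 u(z)&\leq-\frac y2+\frac{\sinh y}\pi&&(|z|=e^{-y}\leq1).
 \label{eq:slope}
\end{align}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:matrix}(ii), the integrand is dominated by the integrable
function $\log(3/\cos\alpha)$. Continuity, the mean value property in the
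half-disks, and vanishing on the circle therefore pass to $u$. Parts (i) and
(iv) give \eqref{eq:slope}.

Jensen's formula and \eqref{eq:factorization} give
$\int_0^{\pi/2}\log|q_{\alpha,\beta}(z)|\,d\beta
=\pi\log\Lambda_{\cos\alpha}(z)$. Hence
\[
 u(z)=\frac1{\pi^2}\int_0^{\pi/2}\!\!\int_0^{\pi/2}
 \log|q_{\alpha,\beta}(z)|\,d\beta\,d\alpha.
\]
The integrand is bounded above, so the two integrals may be interchanged.
By \eqref{eq:swap},
$|q_{\alpha,\beta}(\iu x)|=\frac14(1+x^2)^2|q_{\beta,\alpha}(\omega(\iu x))|$,
and so
\[
 u(\iu x)=\frac12\log\frac{1+x^2}2+u(\omega(\iu x)).
\]
The last term vanishes because $|\omega(\iu x)|=1$.
\end{proof}

\begin{proposition}
\label{prop:uncertainty}
Fix $0<\delta<\delta_\pi$. For all large $n$, there is no nonzero polynomial
$G=\sum_{k=0}^ng_kz^k$ such that $\cK_nG=\pm G$, $G(1)\leq0$, and $g_k\geq0$
for every $k\geq\delta n$.
\end{proposition}

\begin{proof}
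Suppose that $G$ is such a polynomial, and put $S=\sum_{k<\delta n}|g_k|$.
The sign conditions give $\sum_{k\geq\delta n}|g_k|\leq S$. Thus $S>0$, and
$|G|\leq2S$ on the unit circle. For $-1\leq x\leq1$, the equation
$\cK_nG=\pm G$ and \eqref{eq:diameter} give
\[
 |G(\iu x)|=\Bigl(\frac{1+x^2}2\Bigr)^{n/2}|G(\omega(\iu x))|
 \leq2Se^{nu(\iu x)}.
\]
So $\log|G|-nu$, which is subharmonic in each half-disk, is at most
$\log(2S)$ on the boundary of each. By the maximum principle,
$|G|\leq2Se^{nu}$ on the whole disk.

Since $\delta<\frac12-\frac1\pi$, we can fix $y>0$, depending only on
$\delta$, so small that
\[
 \eta=\frac y2-\frac{\sinh y}\pi-\delta y>0.
\]
Cauchy's estimate on $|z|=e^{-y}$ and \eqref{eq:slope} give
$|g_k|\leq2Se^{-\eta n}$ for $k<\delta n$. Summing yields
$S\leq2ne^{-\eta n}S$, which is false for large $n$.
\end{proof}

\begin{corollary}[lower bound]
\label{cor:lower}
If $0<\delta<\delta_\pi$, then $R_D(\delta)\geq\frac12$.
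\end{corollary}

\begin{proof}
Suppose that an $(n,\lceil\delta n\rceil)$-certificate $F$ has value less
than $2^{n/2}$. By \eqref{eq:K-rules}, this means $F(0)<\cK_nF(0)$. Then
$G=\cK_nF-F$ satisfies $\cK_nG=-G$ and $G(1)=-2^{n/2}G(0)<0$, and its
coefficients of degree at least $\delta n$ are nonnegative.
Proposition~\ref{prop:uncertainty} excludes this for large $n$.
\end{proof}

\section{Construction of self-dual polynomials with positive powers}
\label{sec:construction}

\subsection{The double product}

Fix $m\geq1$ and let $\kappa=\sqrt2-1$. As in \eqref{eq:Q}, put
\[
 P=\prod_{j,k=1}^mq_{\theta_j,\theta_k},
 \qquad Q=(1+\kappa z)P,
 \qquad N=\deg Q=4m^2+1.
\]
Every $\theta_j$ lies in $(0,\pi/2)$, so $P(0)>0$.

\begin{proposition}
\label{prop:product}
These polynomials have the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item $\cK_NQ=Q$.
 \item $|P(z)|\leq P(|z|)$ for all $z\in\mathbb C$.
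 \item $Q(\rho)\geq2^{-m-1}\rho^{\delta_\pi N}Q(1)$ for $0<\rho<1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) follows from \eqref{eq:K-rules}, \eqref{eq:swap}, and
$\cK_1(1+\kappa z)=1+\kappa z$.

Let $\lambda_j,\lambda_j'$ be the eigenvalues of $T_{\cos\theta_j}(z)$. The
numbers $e^{\pm2\iu\theta_k}$ are the $2m$ solutions of $\zeta^{2m}=-1$, so
\eqref{eq:factorization} evaluates the product over $k$:
\begin{equation}
 P(z)=\prod_{j=1}^m\bigl(\lambda_j^{2m}+(\lambda_j')^{2m}\bigr).
 \label{eq:single-product}
\end{equation}
Write $\Lambda=\Lambda_{\cos\theta_j}(z)$, so that $\Lambda\geq|z|$ and
$|\lambda_j'|=|z|^2/\Lambda$. The $j$th factor has modulus at most
$\Lambda^{2m}+|z|^{4m}\Lambda^{-2m}$. It equals this quantity when $z$ is
real, because the eigenvalues are then real. The quantity increases with
$\Lambda$ on $\Lambda\geq|z|$, so Lemma~\ref{lem:matrix}(i) proves (ii).

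At $z=1$ the eigenvalues are $\pm1$, so $P(1)=2^m$. Also,
\[
 \sum_{j=1}^m\cos\theta_j=\frac1{2\sin(\pi/4m)}\geq\frac{2m}\pi.
\]
Lemma~\ref{lem:matrix}(iv) gives $\Lambda_c(\rho)\geq\rho^{1-c}$. Therefore
\eqref{eq:single-product} yields
\[
 P(\rho)\geq\rho^{2m\sum_j(1-\cos\theta_j)}
 \geq\rho^{4m^2\delta_\pi}\geq\rho^{\delta_\pi N}.
\]
Together with $1+\kappa\rho\geq(1+\kappa)/2$, this proves (iii).
\end{proof}

\subsection{Coefficients of large powers}

Property (ii) is what one would have if $P$ had nonnegative coefficients.
The linear factor makes the inequality strict off the positive axis, and
this forces large powers of $Q$ to have positive coefficients.

\begin{lemma}[large powers; cf.~\cite{DeA03,OR85}]
\label{lem:powers}
Let $Q=(1+\kappa z)P$ have degree $N$, where $\kappa>0$ and $P$ is any real
polynomial with $P(0)>0$ and $|P(z)|\leq P(|z|)$ on $\mathbb C$. Suppose that
$0<\rho<1$ and $b>0$ satisfy $Q(\rho)>\rho^bQ(1)$. Then, for all large $M$,
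the coefficients of $Q^M=\sum_kw_kz^k$ satisfy
\begin{equation}
 w_k>0\quad(0\leq k\leq MN),
 \qquad
 w_{k-1}\geq\rho w_k\quad(k\geq bM).
 \label{eq:signs}
\end{equation}
\end{lemma}

\begin{proof}
The implied constants below are independent of $M$, $k$, $t$, and $\theta$.

\emph{Estimates for $Q$.}
A zero of $P$ at $r>0$ would make $P$ vanish on the circle $|z|=r$. Hence
$Q>0$ on $[0,\infty)$, and
\[
 Q(z)=\sum_{j=0}^Np_jz^j=p_0\prod_{j=1}^N(1+a_jz),
 \qquad p_0,p_N>0,\quad a_j\notin(-\infty,0].
\]
For some $\theta_0>0$, we have $|1+a_je^{t+\iu\theta}|\asymp1+e^t$ for all
real $t$ and $|\theta|\leq\theta_0$. The function $h(t)=\log Q(e^t)$ thus
extends holomorphically to this strip. Differentiating
$h'(t)=\sum_ja_je^t/(1+a_je^t)$ shows that
\begin{equation}
 |h''(t+\iu\theta)|+|h'''(t+\iu\theta)|=O(e^{-|t|})
 \qquad(|\theta|\leq\theta_0).
 \label{eq:derivatives}
\end{equation}
Next, apply the identity
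$|1+xe^{\iu\theta}|^2=(1+x)^2-4x\sin^2(\theta/2)$ with $x=\kappa e^t$, and
use the hypothesis on $P$. For some constant $\gamma>0$, this gives
\begin{equation}
 |Q(e^{t+\iu\theta})|\leq Q(e^t)\exp\bigl(-\gamma e^{-|t|}\theta^2\bigr)
 \qquad(|\theta|\leq\pi).
 \label{eq:decay}
\end{equation}
Comparing second-order terms at $\theta=0$ gives
$h''(t)\geq2\gamma e^{-|t|}$. So on the real line $h'$ increases from $0$ to
$N$, and
\begin{equation}
 h''(t)\asymp e^{-|t|},
 \qquad
 \min\{h'(t),N-h'(t)\}=O(e^{-|t|}).
 \label{eq:variance}
\end{equation}
The limits of $e^{|t|}h''(t)$ at $-\infty$ and $+\infty$ are
$\sum_ja_j=p_1/p_0$ and $\sum_ja_j^{-1}=p_{N-1}/p_N$, so $p_1,p_{N-1}>0$.
Finally, convexity of $h$ and the hypothesis on $b$ give
\begin{equation}
 h'(\log\rho)\leq\frac{h(0)-h(\log\rho)}{-\log\rho}<b.
 \label{eq:chord}
\end{equation}

Since $w_k=0$ for $k>MN$, it suffices to prove \eqref{eq:signs} for
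$0\leq k\leq MN$. Suppose that it fails along a sequence of such pairs
$(M,k)$ with $M\to\infty$. After passing to a subsequence, either $k$ is
constant, or $MN-k$ is constant, or both tend to infinity. We show that in
each case \eqref{eq:signs} eventually holds.

\emph{The two ends.}
For fixed $\ell\geq0$, the multinomial theorem gives
\[
 w_\ell\sim p_0^M\frac{(Mp_1/p_0)^\ell}{\ell!},
 \qquad
 w_{MN-\ell}\sim p_N^M\frac{(Mp_{N-1}/p_N)^\ell}{\ell!}.
\]
If $k$ is constant, then eventually $w_k>0$ and $k<bM$. If $MN-k$ is
constant, then eventually $w_k>0$, and $w_{k-1}/w_k\to\infty$.

\emph{The middle range.}
Choose $t$ with $Mh'(t)=k$, and put $\sigma=(Mh''(t))^{1/2}$. By
\eqref{eq:variance}, $\sigma^2\asymp Me^{-|t|}$ and
$\min\{k,MN-k\}=O(\sigma^2)$, so $\sigma\to\infty$. For $j\in\{0,1\}$,
Cauchy's formula on $|z|=e^t$, with angle $\theta=v/\sigma$, reads
\[
 \frac{2\pi\sigma\,w_{k-j}\,e^{(k-j)t}}{Q(e^t)^M}
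 =\int_{-\pi\sigma}^{\pi\sigma}
 \left(\frac{Q(e^{t+\iu v/\sigma})}{Q(e^t)}\right)^{M}
 e^{-\iu(k-j)v/\sigma}\,dv.
\]
By \eqref{eq:decay}, the integrand has modulus at most $e^{-\gamma'v^2}$ for
a constant $\gamma'>0$. For fixed $v$, Taylor's formula and
\eqref{eq:derivatives} show that the integrand equals
\[
 \exp\left(-\frac{v^2}2+\frac{\iu jv}\sigma
 +O\bigl(Me^{-|t|}|v|^3\sigma^{-3}\bigr)\right),
\]
which tends to $e^{-v^2/2}$. By dominated convergence, both integrals tend to
$\sqrt{2\pi}$. Hence $w_k>0$ eventually, and $w_{k-1}/w_k\sim e^t$. When
$k\geq bM$ we have $h'(t)\geq b$, so \eqref{eq:chord} shows that $t$ exceeds
$\log\rho$ by at least a positive constant. Thus $w_{k-1}\geq\rho w_k$
eventually.
\end{proof}

\section{The upper bound}
\label{sec:upper}

\begin{theorem}[upper bound]
\label{thm:upper}
If $\delta_\pi<\delta<1$, then $R_D(\delta)\leq\frac12$.
\end{theorem}

\begin{proof}
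Fix $0<\rho<1$. Since $N=4m^2+1$, we can fix $m$ so large that
$2^{-m-1}\rho^{\delta_\pi N}>\rho^{\delta N}$. By
Proposition~\ref{prop:product}, Lemma~\ref{lem:powers} then applies to $Q$
with $b=\delta N$. For large $n$, put
\[
 M=\left\lfloor\frac{n-1}N\right\rfloor,
 \qquad W=Q^M=\sum_kw_kz^k,
 \qquad F(z)=(1-\rho z)\,W(\rho^2z).
\]
We check that $F$ is an $(n,\lceil\delta n\rceil)$-certificate.

Since $\cK_{MN}W=W$, we have
\[
 W(\rho^2z)=2^{-MN/2}\sum_{k=0}^{MN}w_k(1+\rho^2z)^{MN-k}(1-\rho^2z)^k.
\]
The $w_k$ are positive, so \eqref{eq:cone-rules} gives
$F\in\cC_{MN+1}\subseteq\cC_n$. For $k\geq\delta n$ we have $k\geq bM$, and
the coefficient of $z^k$ in $F$ is
\[
 \rho^{2k-1}(\rho w_k-w_{k-1})\leq0.
\]
Finally, positivity of the $w_k$ and the identity $W(1)=2^{MN/2}W(0)$ give
\[
 F(1)=(1-\rho)W(\rho^2)\geq(1-\rho)\rho^{2n}\,2^{MN/2}F(0)>0.
\]
As $MN\geq n-N$, Lemma~\ref{lem:duality} yields
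\[
 \LP_n(\lceil\delta n\rceil)\leq\frac{2^{(n+N)/2}\rho^{-2n}}{1-\rho}.
\]
Hence $R_D(\delta)\leq\frac12-2\log_2\rho$. Let $\rho\uparrow1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Corollary~\ref{cor:lower}, Theorem~\ref{thm:upper}, and the continuity of
$R_D$ give $R_D(\delta_\pi)=\frac12$. For $\delta>\delta_\pi$,
Lemma~\ref{lem:continuity} then gives
\[
 R_D(\delta)\leq\frac{1-\delta}{1-\delta_\pi}\cdot\frac12<\frac12.
 \qedhere
\]
\end{proof}

The remaining deduction follows \cite[Section~3.2]{Sal26a}, including the
passage from the sign $-1$ to the sign $+1$.

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
An eigenfunction $G$ with $G(0)=0$ has $G(1)=0$ by \eqref{eq:K-rules}, so
Proposition~\ref{prop:uncertainty} gives
$\liminf A^{\mathrm K}_\pm(n)/n\geq\delta_\pi$.

Fix $\delta_\pi<\delta<\frac12$, and put $d=\lceil\delta n\rceil$ with $n$
large. By Theorem~\ref{thm:main}, some $(n,d)$-certificate has value less
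than $2^{n/2}$, while the constant certificate $1$ has value $2^n$. A convex
combination $F$ of the two has value exactly $2^{n/2}$. Then $G=\cK_nF-F$ is
a $(-1)$-eigenfunction with $G(0)=0$, whose coefficients $g_k$ are
nonnegative for $k\geq d$. If $G$ were zero, the coefficients of $F$ of
degree at least $d$ would be both nonnegative and nonpositive, so
$\deg F<d\leq n/2$. But $F=\cK_nF$ would be divisible by
$(1+z)^{n-\deg F}$, which is impossible. Hence $A^{\mathrm K}_-(n)\leq d$.

Since $\omega(\kappa)=\kappa$ and $1+\kappa=\sqrt2$, we have
$G(\kappa)=\cK_nG(\kappa)=-G(\kappa)$, so $G(\kappa)=0$. The coefficient of
$z^k$ in $H=G/(z-\kappa)$ is $\sum_{j>k}g_j\kappa^{j-k-1}$, which is
nonnegative for $k\geq d-1$. As $\cK_1(z-\kappa)=-(z-\kappa)$, the polynomial
$(1+\kappa z)H$ is a nonzero $(+1)$-eigenfunction of $\cK_n$. It vanishes at
$0$ and has nonnegative coefficients in degrees at least $d$, so
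$A^{\mathrm K}_+(n)\leq d$. Let $\delta\downarrow\delta_\pi$.
\end{proof}

\end{document}
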